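# Neutrino Oscillations in Matter: All Factorized Invariants for Any Number of Flavors and Any Matter Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three flavor identities of Naumov-Harrison-Scott (NHS), Kimura-Takamura-Yokomakura and Toshev each state that a function of the mixing matrix, times a function of the eigenvalues, is the same in matter as in vacuum. We find all identities of this form, for any number $n\ge3$ of flavors, any Hermitian matter potential and arbitrary smooth functions. They exist in exactly three cases: the potential has rank one up to a multiple of the identity; $n=3$; or $n=4$ and the potential has two doubly degenerate eigenvalues. The first case gives an $n$ flavor Toshev identity, with one relation for each Dirac phase. The last gives a one-term, CP-odd NHS identity for 3+1 neutrinos at electron fraction $1/3$. For 3+1 neutrinos in matter of any composition we derive a two-term identity among the Jarlskog invariants, and show that two terms is the minimum. For $n\ge5$ and a potential not of rank one, the shortest polynomial identity has exactly $n-1$ terms.

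## I. Introduction

Coherent forward scattering [1] changes both the masses and the mixing of neutrinos in a medium. For three flavors, the NHS [2, 3], Kimura-Takamura-Yokomakura (KTY) [4] and Toshev [5] identities give combinations that do not change. They are useful because they factorize. Once the eigenvalues in matter are known, the NHS identity gives the Jarlskog invariant in matter by a single division, which is exploited in fast oscillation codes [6].

With sterile neutrinos the known relations among Jarlskog invariants are sum rules [7, 8]. Abdullahi and Parke [8], in their study of the adjugate of the Hamiltonian, extended the NHS identity to $n$ flavors as a sum of $(n-1)(n-2)/2$ terms. They also showed that off-diagonal non-standard interactions (NSI) spoil the usual three flavor identity. Wang and Zhou [9] and Lu [10] have since described the ring of polynomial invariants for diagonal potentials. They also found obstructions to factorization within particular families of expressions.

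In this paper we settle when a factorized identity exists, with no ansatz for the factors and no restriction on the potential. The classification contains two new identities. When no factorized identity exists, we find the smallest number of terms that a polynomial identity can have.

Sec. II sets up the problem. Sec. III states the classification and compares it with earlier work. Sec. IV treats three flavors with NSI, Sec. V four flavors, and Sec. VI rank one potentials for $n$ flavors. We conclude in Sec. VII. The appendices prove completeness and minimality.

## II. Eigenvalues and Eigenvectors in Matter

Let $H$ be $2E$ times the Hamiltonian in the flavor basis, for $n\geq3$ flavors:

$$H=UM^2U^\dagger+aA=V\Lambda V^\dagger,\qquad \Lambda={\rm Diag}(\lambda_1,\dots,\lambda_n).\tag{1}$$

Here $U$ and $M^2={\rm Diag}(m_1^2,\dots,m_n^2)$ are the vacuum parameters and $a=2\sqrt2G_FN_eE$. The fixed Hermitian matrix $A$ is arbitrary, except that it is not a multiple of the identity $I$. For three active and $n-3$ sterile neutrinos with standard interactions,

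$$A={\rm Diag}(1,0,0,\eta,\dots,\eta),\qquad \eta=N_n/(2N_e).\tag{2}$$

The *type* of $A$ is the list of multiplicities of its eigenvalues. We call type $(n-1,1)$ *rank one*, since then $A$ is a multiple of $vv^\dagger$ plus a multiple of $I$, for a unit vector $v$.

We write $\Delta\lambda_{ij}=\lambda_i-\lambda_j$ and

$${\cal D}(\lambda)=\prod_{i>j}\Delta\lambda_{ij},\qquad J^{\alpha\beta}_{ij}(V)=\Im(V_{\alpha i}V^*_{\beta i}V^*_{\alpha j}V_{\beta j}).\tag{3}$$

The eigenvectors are given by the adjugate equation [8, 11],

$${\rm Adj}[\lambda_iI-H]_{\alpha\beta}=V_{\alpha i}V^*_{\beta i}\prod_{j\ne i}\Delta\lambda_{ij}.\tag{4}$$

We also need the potential in the eigenbasis of $H$, and its triple products:

$$B=V^\dagger AV,\qquad T_{ijk}=\Im(B_{ij}B_{jk}B_{ki}).\tag{5}$$

$T_{ijk}$ is totally antisymmetric.

The phases of the columns of $V$ are arbitrary, so invariants are required not to depend on them. For an anti-Hermitian matrix $X$, which may depend on $V$, let $D_Xf(V)=\frac{d}{dt}f(Ve^{tX})|_{t=0}$. With $E_{ij}$ the matrix units and $P$ Hermitian, define

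$$Y_{ij}[P]=P_{ji}E_{ji}-P_{ij}E_{ij},\qquad D_{ij}=D_{Y_{ij}[B]}=-D_{ji}.\tag{6}$$

For distinct eigenvalues, first order perturbation theory gives $d\lambda_i/da=B_{ii}$, and $(V^\dagger dV/da)_{ji}=B_{ji}/\Delta\lambda_{ij}$ for $j\neq i$. These are the evolution equations of ref. [12]. On any function of $V$ and $\lambda$ they read

$$\frac{d}{da}=\sum_{i<j}\frac{D_{ij}}{\Delta\lambda_{ij}}+\sum_iB_{ii}\frac{\partial}{\partial\lambda_i}.\tag{7}$$

An *invariant* is a function ${\cal I}(V,\lambda)$ annihilated by eq. (7), so that ${\cal I}(V,\lambda)={\cal I}(U,m^2)$. Its form may depend on $A$. We do not require it to be unchanged by rephasing the flavor states, which makes the non-existence statements below stronger. Constants are *trivial* invariants, as are functions of ${\rm Tr}H$ when ${\rm Tr}A=0$.

The *length* of an invariant is the smallest $\ell$ for which

$${\cal I}=\sum_{r=1}^{\ell}F_r(V)\,G_r(\lambda).\tag{8}$$

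An invariant of length one is *factorized*. For comparison, the NHS invariant of ref. [8], valid for diagonal $A$ and any fixed $k$, is

$$\sum_{i>j}J^{\alpha\beta}_{ij}(V)\,\Delta\lambda_{ij}\Delta\lambda_{ik}\Delta\lambda_{jk},\tag{9}$$

which has three terms for $n=4$.

## III. Classifying the Matter Potential Invariants

For a rank one potential define

$$u=V^\dagger v,\qquad S_{\alpha\beta}=\sum_iV_{\alpha i}V_{\beta i}\,\frac{u_i}{u_i^*}.\tag{10}$$

**Result 1.** Let $F(V)G(\lambda)$ be an invariant, where $F$ and $G$ are smooth, non-vanishing complex functions on open sets of unitary matrices and of non-degenerate spectra. Near a generic point, and up to multiplication by a trivial invariant, the following holds.

1. If $A$ has rank one, then for some constant $p$ and some function $\Phi$,
$$FG=|{\cal D}(\lambda)\,u_1\cdots u_n|^p\;\Phi(S).\tag{11}$$
2. If $A$ has type $(1,1,1)$ or type $(2,2)$, then for some constant $p$,
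$$FG=|{\cal D}(\lambda)\,T_{123}|^p.\tag{12}$$
3. For every other $A$, $FG=1$.

Conversely, eqs. (11) and (12) are invariants for the stated potentials.

In particular, a non-constant invariant built from the mixing matrix alone exists if and only if $A$ has rank one.

**Result 2.** Among the non-trivial invariants that are polynomials in the elements of $H$, the minimum length is:

| Type of $A$ | Minimum length | Example |
|---|---|---|
| $(n-1,1)$ | 1 | standard 3 flavors; eq. (2) with $\eta=0$ |
| $(1,1,1)$ | 1 | 3 flavors with generic NSI |
| $(2,2)$ | 1 | 3+1 with $\eta=1$ |
| any other, $n=4$ | 2 | 3+1 in the Earth |
| any other, $n\ge5$ | $n-1$ | 3+2 in the Earth |

The one-term and two-term invariants are constructed in Secs. IV-VI. Appendices B and C complete the proofs.

Parameter counting, which is not used in the proofs, gives a simple reading of Result 1. For type $(n_1,n_2,\dots)$, the number of phases in $H$ that cannot be removed by basis changes preserving $A$ is

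$$N_\phi=\sum_{r<s}n_rn_s-(n-1).\tag{13}$$

This is 0 for rank one, 1 for types $(1,1,1)$ and $(2,2)$, and at least 2 otherwise. So a factorized identity exists exactly when at most one such phase remains.

### A. Relationship to previous works

Wang and Zhou [9] considered three flavor monomials in the Jarlskog invariant, ${\cal D}$ and the row products $\prod_i|V_{\alpha i}|^2$. They showed that the invariant ones are generated by NHS and KTY. They also showed that no analogous monomial invariant exists for a generic 3+1 potential. Their method is to cancel the poles in $1/\Delta\lambda_{ij}$, and the first step of Appendix B uses the same idea. To treat unknown functions we add the integrability conditions that come from commutators of the $D_{ij}$.

Lu [10] determined the polynomial invariant ring for diagonal potentials and constructed invariant Krylov determinants. For rank one the determinant factorizes and gives the first factor of eq. (11), so that factor is known. For higher rank Lu showed that the determinant does not factorize in general. This leaves open whether some other invariant does, and for type $(2,2)$ we find that one does.

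Every invariant is a function of the matter independent components of $H$, so ours add no new degrees of freedom to those counted in refs. [9, 10]. What is new, to our knowledge, is Results 1 and 2 and the identities (18), (21), (22) and (28). Traces like that in eq. (19) are familiar as CP-odd invariants for four quark families [13].

## IV. 3 Flavors with Non-Standard Interactions

Let $J(W)=J^{12}_{12}(W)$ be the Jarlskog invariant of a $3\times3$ unitary matrix $W$. For $P=W\,{\rm Diag}(x_1,x_2,x_3)\,W^\dagger$, Jarlskog's formula [14] is

$$\Im(P_{12}P_{23}P_{31})={\cal D}(x)\,J(W).\tag{14}$$

Write $A=\Omega\,{\rm Diag}(\alpha_1,\alpha_2,\alpha_3)\,\Omega^\dagger$. The off-diagonal elements of $\Omega^\dagger H\Omega$ do not depend on $a$, so ${\cal D}(\lambda)J(\Omega^\dagger V)$ is a polynomial invariant. Applying eq. (14) to $B$ gives

$${\cal D}(\lambda)\,T_{123}=-{\cal D}(\alpha)\,{\cal D}(\lambda)\,J(\Omega^\dagger V).\tag{15}$$

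Hence eq. (12) is an invariant for type $(1,1,1)$. This is just the argument of refs. [2, 3] in the eigenbasis of $A$.

Result 1 adds uniqueness. When the $\alpha_i$ are distinct, eq. (15) is the only factorized replacement for the NHS identity, and the KTY and Toshev identities have no independent replacement. For example, the one-loop $\nu_\mu$-$\nu_\tau$ potential is known to break the Toshev identity [15]. Result 1 shows that no other function of the mixing matrix can restore it exactly.

For the standard potential, $v=(1,0,0)^T$. Rephasing the third column of the usual parametrization gives $V=R_{23}\,{\rm Diag}(1,1,e^{i\delta})R_{13}R_{12}$, with real rotations $R_{ij}$. The first row is real, so $S=VV^T=R_{23}\,{\rm Diag}(1,1,e^{2i\delta})R_{23}^T$ and

$$S_{\mu\tau}=ie^{i\delta}\sin2\theta_{23}\sin\delta .\tag{16}$$

Thus $|S_{\mu\tau}|$ is the magnitude of the Toshev invariant, while the first factor of eq. (11) is the KTY invariant.

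## V. 4 Flavors in Matter

We order the flavors as $(e,s,\mu,\tau)$ and use $2\times2$ blocks:

$$H=UM^2U^\dagger+{\rm Diag}(a,b,0,0)=\begin{pmatrix}{\cal H}_1&{\cal C}\\ {\cal C}^\dagger&{\cal H}_2\end{pmatrix},\qquad b=\eta a .$$

Only ${\cal H}_1$ depends on the medium.

### A. A one-term NHS identity

Define the CP-odd, rephasing invariant quantity

$${\cal J}(V)=\sum_{(ijk)}\big(|V_{ek}|^2-|V_{sk}|^2\big)\,J^{es}_{ij}(V),\tag{17}$$

where the sum is over the three cyclic permutations of $(123)$. Suppose $a=b$. This means $N_n=2N_e$, or electron fraction $1/3$, a composition reached in supernova cores. Then at every density and energy

$$\boxed{\;{\cal J}(V)\prod_{i>j}\Delta\lambda_{ij}={\cal J}(U)\prod_{i>j}\Delta m^2_{ij}\;}\tag{18}$$

with all six splittings in each product.

To derive this, let $\Pi={\rm Diag}(1,1,0,0)$ and, in this subsection, take $B=V^\dagger\Pi V$. Then $B_{ij}=V^*_{ei}V_{ej}+V^*_{si}V_{sj}$. Of the eight terms in $B_{12}B_{23}B_{31}$, the two containing a single flavor are real. The other six give $T_{123}={\cal J}$.

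Since $B^2=B$, we have $\sum_kT_{ijk}=\Im(B_{ij}B_{ji})=0$. For four flavors this says $T_{ijk}=-T_{ijl}$ when $i,j,k,l$ are all different. Hence $T_{ijk}={\cal J}\sum_l\epsilon_{ijkl}$, and

$$\Im\,{\rm Tr}(H\Pi H^2\Pi H^3\Pi)=\sum_{ijk}\lambda_i\lambda_j^2\lambda_k^3\,T_{ijk}=-{\cal D}(\lambda)\,{\cal J}(V),\tag{19}$$

where the last step is the Vandermonde determinant.

Now evaluate the same trace in the flavor basis. Let $Z_1={\cal C}{\cal C}^\dagger$ and $Z_2={\cal C}{\cal H}_2{\cal C}^\dagger$, which are both matter independent. The upper left blocks of $H$, $H^2$ and $H^3$ are

$${\cal H}_1,\qquad {\cal H}_1^2+Z_1,\qquad {\cal H}_1^3+{\cal H}_1Z_1+Z_1{\cal H}_1+Z_2 .$$

By fact 4 of Appendix A, only one term contributes to the imaginary part of the trace of their product. Therefore

$${\cal D}(\lambda)\,{\cal J}(V)=-\Im\,{\rm Tr}({\cal H}_1Z_1Z_2).\tag{20}$$

Matter adds ${\rm Diag}(a,b)$ to ${\cal H}_1$, and ${\rm Tr}(Z_1Z_2)$ is real. So for arbitrary $a$ and $b$,

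$${\cal D}(\lambda)\,{\cal J}(V)={\cal D}(m^2)\,{\cal J}(U)-(a-b)\,\Im(Z_1Z_2)_{ee}.\tag{21}$$

This proves eq. (18) and gives its exact correction for any other composition. Every potential of type $(2,2)$ becomes $\Pi$ after a change of basis, a rescaling and a shift by a multiple of $I$. So eq. (12) is an invariant for all such potentials.

### B. A two-term identity for any composition

For $\eta\neq0,1$ the type is $(2,1,1)$, and Result 1 excludes a one-term identity. Two terms are enough. For all $a$ and $b$,

$$\boxed{\;{\cal D}(\lambda)\left[\Delta\lambda_{31}\Delta\lambda_{42}\,J^{es}_{21}J^{es}_{43}-\Delta\lambda_{21}\Delta\lambda_{43}\,J^{es}_{31}J^{es}_{42}\right]\;}\tag{22}$$

equals its vacuum value. Like eq. (9), it contains only Jarlskog invariants and splittings. Unlike eq. (9), it is quadratic in the $J$'s, so it is CP-even, although it vanishes when CP is conserved.

The derivation uses one element of the adjugate,

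$$q(\lambda)\equiv{\rm Adj}[\lambda I-H]_{es}=H_{es}\,{\rm Det}[\lambda I-{\cal H}_2]+\big({\cal C}\,{\rm Adj}[\lambda I-{\cal H}_2]\,{\cal C}^\dagger\big)_{es}.\tag{23}$$

This cofactor omits row $s$ and column $e$, so it contains neither $a$ nor $b$. Write $q=q_R+iq_I$, where $q_R$ and $q_I$ are real polynomials of degree at most two. Let $\Sigma$ be the $4\times4$ matrix whose columns are the coefficients of $1,\lambda,\lambda^2,\lambda^3$ in $q_R$, $q_I$, $\lambda q_R$ and $\lambda q_I$. Then ${\rm Det}\,\Sigma$ is a polynomial invariant. Up to sign it is the resultant of $q_R$ and $q_I$.

Put $V_{ei}V^*_{si}=x_i+iy_i$, and multiply $\Sigma$ on the left by the matrix with rows $(1,\lambda_i,\lambda_i^2,\lambda_i^3)$, whose determinant is ${\cal D}$. By eq. (4), row $i$ of the product is $(x_i,y_i,\lambda_ix_i,\lambda_iy_i)$ times $\prod_{j\ne i}\Delta\lambda_{ij}$. These four prefactors multiply to ${\cal D}^2$, so

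$${\rm Det}\,\Sigma={\cal D}(\lambda)\;{\rm Det}(x_i,\,y_i,\,\lambda_ix_i,\,\lambda_iy_i).\tag{24}$$

With $w_{ij}=x_iy_j-x_jy_i$, the Laplace expansion along the first two columns is

$$\begin{aligned}{\rm Det}(x_i,y_i,\lambda_ix_i,\lambda_iy_i)={}&(\lambda_1\lambda_2+\lambda_3\lambda_4)\,w_{12}w_{34}-(\lambda_1\lambda_3+\lambda_2\lambda_4)\,w_{13}w_{24}\\&+(\lambda_1\lambda_4+\lambda_2\lambda_3)\,w_{14}w_{23}\\={}&\Delta\lambda_{31}\Delta\lambda_{42}\,w_{12}w_{34}-\Delta\lambda_{21}\Delta\lambda_{43}\,w_{13}w_{24}.\end{aligned}\tag{25}$$

The second equality uses the Plücker relation $w_{14}w_{23}=w_{13}w_{24}-w_{12}w_{34}$. Since $w_{ij}=J^{es}_{ji}$, eq. (22) equals ${\rm Det}\,\Sigma$ and is invariant. It is not identically zero: for $V_{ei}V^*_{si}=(1,i,-1,-i)/4$ the second term vanishes and the first does not.

A two-term invariant also exists for an arbitrary $4\times4$ potential. In the eigenbasis of $A$, the minor $H_{13}H_{24}-H_{14}H_{23}$ is invariant; this is Lu's rank two determinant [10]. It is the determinant of the matrix formed by the first two rows of $I$ and the first two rows of $H$. Multiplying that matrix by $V$ shows that the minor equals ${\rm Det}(V_{1i},V_{2i},\lambda_iV_{1i},\lambda_iV_{2i})/{\rm Det}\,V$. This has two terms by eq. (25). Unlike eq. (22), it changes by a phase when the basis states are rephased.

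## VI. n Flavors with a Rank One Potential

Take $A=vv^\dagger$; a rescaling or a shift by a multiple of $I$ does not affect the invariance of eq. (11). The vector ${\rm Adj}[\lambda I-H]\,v$ is independent of $a$. Indeed, in a basis where $v=(1,0,\dots,0)^T$, its components are the cofactors of the first row, and these do not contain $H_{11}$.

The Le Verrier-Faddeev expansion, reviewed in [8], is ${\rm Adj}[\lambda I-H]=\sum_{k=1}^n\lambda^{n-k}Q_k(H)$. Here $Q_k$ is a monic polynomial of degree $k-1$, whose coefficients come from the characteristic polynomial and are real. So the matrix

$$K\equiv\big(Q_1(H)v,\dots,Q_n(H)v\big)=V\,{\rm Diag}(u_1,\dots,u_n)\,L,\qquad L_{ik}=Q_k(\lambda_i),\tag{26}$$

is independent of $a$. The matrix $L$ is real, and column operations reduce it to the Vandermonde matrix. Therefore

$$|{\rm Det}\,K|^2={\cal D}(\lambda)^2\,|u_1\cdots u_n|^2,\qquad K\,(K^*)^{-1}=S.\tag{27}$$

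Both quantities are invariant, which proves that eq. (11) is. If the vacuum masses are distinct and no $u_i$ vanishes in vacuum, the first equation shows that the same is true at every density. The reality of $L$, which removes the eigenvalues from $S$, reflects the classical fact that a Hermitian matrix is real in its Lanczos basis.

When the potential acts only on $\nu_e$, we obtain the $n$ flavor Toshev identity

$$\boxed{\;\sum_iV_{\alpha i}V_{\beta i}\,\frac{V^*_{ei}}{V_{ei}}=\sum_iU_{\alpha i}U_{\beta i}\,\frac{U^*_{ei}}{U_{ei}}\;}\tag{28}$$

To count these relations, choose the column phases so that all $V_{ei}>0$. Then $S=VV^T=1\oplus S'$, with $S'$ a symmetric unitary matrix of size $n-1$. Every such matrix is $S'=e^{i\Theta}$ with $\Theta$ real and symmetric. Each one occurs: take $V=(1\oplus e^{i\Theta/2})\,O$, where $O$ is real orthogonal with a positive first row.

So $S$ contains $n(n-1)/2$ real invariants, of which flavor rephasing removes $n-1$. The remaining $(n-1)(n-2)/2$ equals the number of Dirac phases. They can be taken to be the off-diagonal moduli $|S'_{\alpha\beta}|$, which are independent because $|S'_{\alpha\beta}|^2=\Theta_{\alpha\beta}^2+O(\Theta^4)$.

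These moduli all vanish if and only if $V$ can be made real by rephasing. If it can, $S$ is diagonal by orthogonality of the rows. Conversely, if $S$ is diagonal, rephasing the rows gives $VV^T=I$, so $V$ is real. When no $U_{ei}$ vanishes, they are therefore a complete and density independent test for Dirac CP violation.

## VII. Conclusion

Factorized identities between matter and vacuum exist only for rank one potentials, for three flavors, and for four flavors with a potential of type $(2,2)$. In each case we have found all of them. They include the $n$ flavor Toshev identity, eq. (28), and the one-term four flavor NHS identity, eq. (18). For 3+1 neutrinos in the Earth no choice of smooth functions gives a one-term identity, and eq. (22) reaches the minimum of two terms.

Two questions are not decided here. For $n\ge5$ the bound of $n-1$ terms is proved for polynomial invariants, while for general smooth invariants we have excluded only a single term. We have also not determined the minimum length among CP-odd invariants alone when no factorized invariant exists.

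## Appendix A: Some Useful Facts

The group $U(n)$ is connected. So a real analytic function of $V$ either vanishes identically or is non-zero on a dense open set, which we call generic. As $V$ varies, $B$ runs over all Hermitian matrices with the spectrum of $A$.

1. *For $i\ne j$, $B_{ij}$ and $B_{ii}-B_{jj}$ are generically non-zero.* Take $B$ diagonal, with different eigenvalues in positions $i$ and $j$, and rotate by a small angle in that plane.

2. *If $A$ is not of rank one, $T_{ijk}$ is generically non-zero for distinct $i,j,k$.* There is a three dimensional subspace on which the compression of $A$ has three distinct eigenvalues. This is clear if $A$ has three distinct eigenvalues. Otherwise $A$ has two eigenvalues, with orthonormal eigenvectors $\xi_1,\xi_2$ for one and $\xi_1',\xi_2'$ for the other, and we use the span of $\xi_1$, $\xi_1'$ and $\xi_2+\xi_2'$. By eq. (14), a suitable orthonormal basis of this subspace, used as columns $i,j,k$ of $V$, gives $T_{ijk}\ne0$.

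3. *If $n\ge4$ and $A$ is not of rank one, $B_{13}B_{24}-B_{14}B_{23}$ is generically non-zero.* The ordered eigenvalues of $A$ satisfy $\alpha_1<\alpha_{n-1}$ and $\alpha_2<\alpha_n$. Put these pairs in positions $(1,3)$ and $(2,4)$ of a diagonal $B$, and rotate by $45^\circ$ in both planes.

4. *For $2\times2$ Hermitian matrices*, written as $P=P_0I+\vec P\cdot\vec\sigma$,
$$\Im\,{\rm Tr}(PQR)=2\,\vec P\cdot(\vec Q\times\vec R),\qquad \Im(P_{12}Q_{21})=(\vec P\times\vec Q)_3 .$$
Also, the powers of $P$ are real combinations of $I$ and $P$, and $PQ+QP$ is a real combination of $I$, $P$ and $Q$.

## Appendix B: Proof of Result 1

The converse was shown in Secs. IV-VI. For the direct statement, work on a small connected set of $V$ and a small convex set of $\lambda$, and put $f=\log F$ and $g=\log G$. Invariance means

$$\sum_{i<j}\frac{D_{ij}f}{\Delta\lambda_{ij}}+\sum_iB_{ii}\,\partial_ig=0 .\tag{B1}$$

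From the definition of $D_X$,

$$D_XB=[B,X],\qquad [D_X,D_{X'}]=D_Z\quad\text{with}\quad Z=[X,X']+D_XX'-D_{X'}X.\tag{B2}$$

In particular, $D_{ij}B_{ii}=-D_{ij}B_{jj}=2|B_{ij}|^2$, and $D_{ij}$ annihilates the other diagonal elements.

**Step 1: $G$ is a product of powers of the splittings.** Apply $D_{kl}$ to eq. (B1) and evaluate at one $V$ with $B_{kl}\ne0$. This shows that $(\partial_k-\partial_l)g$ is a combination of the $1/\Delta\lambda_{ij}$ with constant coefficients. So for every direction $x$ with $\sum_ix_i=0$,

$$\partial_xg=\sum_{i<j}\frac{c_{ij}(x)}{\Delta\lambda_{ij}},$$

with $c_{ij}$ linear in $x$. The functions $1/\Delta\lambda_{ij}^2$ are linearly independent. Hence $\partial_y\partial_xg=\partial_x\partial_yg$ gives $c_{ij}(x)(y_i-y_j)=c_{ij}(y)(x_i-x_j)$. It follows that $c_{ij}(x)=p_{ij}(x_i-x_j)$ for constants $p_{ij}\equiv p_{ji}$, and

$$g=\sum_{i<j}p_{ij}\log|\Delta\lambda_{ij}|+h\Big(\sum_i\lambda_i\Big).$$

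Insert this in eq. (B1). At fixed $\sum_i\lambda_i$, the functions $1$ and $1/\Delta\lambda_{ij}$ are linearly independent, because the poles lie on different hyperplanes. Therefore $h'\,{\rm Tr}A=0$, so that $e^h$ is a trivial invariant, and

$$D_{ij}f=-p_{ij}\,(B_{ii}-B_{jj}).\tag{B3}$$

**Step 2: all the powers are equal.** Let $N^k=BE_{kk}B$, so that $N^k_{ij}=B_{ik}B_{kj}$. Let $D^k_{ij}=D_{Y_{ij}[N^k]}$. For $X=Y_{12}[B]$ and $X'=Y_{23}[B]$, the three terms of $Z$ in eq. (B2) are

$$\begin{aligned}[X,X']&=B_{12}B_{23}E_{13}-{\rm h.c.},\\ D_XX'&=B_{21}B_{13}E_{23}-{\rm h.c.},\\ -D_{X'}X&=B_{13}B_{32}E_{12}-{\rm h.c.}\end{aligned}$$

Thus $[D_{12},D_{23}]=D^2_{31}-D^1_{23}-D^3_{12}$. Adding a cyclic permutation of this equation gives

$$[D_{12},D_{23}]+[D_{31},D_{12}]=-2D^3_{12}.$$

From eq. (B3),

$$\begin{aligned}[D_{12},D_{23}]f&=2p_{23}|B_{12}|^2-2p_{12}|B_{23}|^2,\\ [D_{31},D_{12}]f&=2p_{12}|B_{13}|^2-2p_{13}|B_{12}|^2 .\end{aligned}$$

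Writing $\zeta[P]=P_{11}-P_{22}$ and $\kappa=p_{23}-p_{13}$, we therefore have

$$D_{12}f=-p_{12}\,\zeta[B],\qquad D^3_{12}f=-p_{12}\,\zeta[N^3]-\kappa|B_{12}|^2 .\tag{B4}$$

We now commute these two operators. Let $P$ and $Q$ each be $B$ or $N^3$, and let $X=Y_{12}[Q]$. Since $X$ commutes with $E_{33}$, we have $D_XP=[P,X]$, and so

$$D_XP_{12}=-Q_{12}\,\zeta[P],\qquad D_X\zeta[P]=4\,\Re(P_{12}Q_{21}).\tag{B5}$$

The matrix commutator of $Y_{12}[B]$ and $Y_{12}[N^3]$ is diagonal. It only rephases columns and so annihilates $f$. Eqs. (B2) and (B5) then give

$$[D_{12},D^3_{12}]f=-\zeta[N^3]\,D_{12}f+\zeta[B]\,D^3_{12}f=-\kappa\,\zeta[B]\,|B_{12}|^2 .$$

On the other hand, differentiating eq. (B4) directly, the terms with $p_{12}$ cancel by eq. (B5), and

$$[D_{12},D^3_{12}]f=-\kappa\,D_{12}|B_{12}|^2=2\kappa\,\zeta[B]\,|B_{12}|^2 .$$

By fact 1, $\kappa=0$. The labels were arbitrary, so all $p_{ij}$ equal one constant $p$, and $G=|{\cal D}|^pe^h$. For distinct $i,j,k$ we have shown

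$$D_{ij}f=-p\,(B_{ii}-B_{jj}),\qquad D^k_{ij}f=-p\,(N^k_{ii}-N^k_{jj}).\tag{B6}$$

**Step 3: if $A$ is not of rank one and $p=0$, then $F$ is constant.** We have $\Im(B_{ij}N^k_{ji})=T_{ijk}$, which is generically non-zero by fact 2. Then $Y_{ij}[B]$ and $Y_{ij}[N^k]$ span, over the reals, the anti-Hermitian matrices supported on the entries $(i,j)$ and $(j,i)$. Taken over all pairs, and together with the column rephasings, they span all directions on $U(n)$. By eq. (B6), $df=0$ on a dense set, so $f$ is constant.

**Step 4: if $n\ge4$, $A$ is not of rank one and $p\ne0$, then $A$ has type $(2,2)$.** Let $\beta$ be the upper left $2\times2$ block of $B$. Let $C=(c_3,c_4)$ be the block in rows $1,2$ and columns $3,4$. The upper left block of $N^k$ is then $c_kc_k^\dagger$.

At any $V$, the three complex numbers $B_{12}$, $N^3_{12}$ and $N^4_{12}$ obey a non-trivial real linear relation. The same combination of $D_{12}$, $D^3_{12}$ and $D^4_{12}$ vanishes at that point. Since $p\ne0$, eq. (B6) shows that $\zeta[B]$, $\zeta[N^3]$ and $\zeta[N^4]$ obey this relation too. So the Pauli vectors of $\beta$, $c_3c_3^\dagger$ and $c_4c_4^\dagger$ are linearly dependent. By fact 4,

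$$0=\Im\,{\rm Tr}(\beta\,c_3c_3^\dagger\,c_4c_4^\dagger)=\Im\big[(C^\dagger C)_{12}\,(C^\dagger\beta C)_{21}\big].\tag{B7}$$

This holds on an open set, and therefore for all $V$.

Mixing columns 3 and 4 of $V$ applies an arbitrary common rotation to the Pauli vectors of $C^\dagger C$ and $C^\dagger\beta C$. So eq. (B7) and fact 4 force their cross product to vanish. Hence

$$0=[C^\dagger C,\,C^\dagger\beta C]=C^\dagger\,[CC^\dagger,\beta]\,C .$$

By fact 3, $C$ is generically invertible, so $[\beta,CC^\dagger]=0$ for all $V$. The $(1,1)$ element of this equation is $2i(T_{123}+T_{124})=0$. Permuting the columns of $V$ gives

$$T_{12k}+T_{12l}=0\qquad\text{for all distinct }k,l\ge3\text{ and all }V.\tag{B8}$$

If $n\ge5$, then $T_{123}=-T_{124}=T_{125}=-T_{123}$, contradicting fact 2.

If $n=4$ and $A$ has at least three distinct eigenvalues, take column 4 of $V$ to be an eigenvector of $A$ such that the remaining three eigenvalues are distinct. Then $T_{124}=0$, while eq. (14) allows $T_{123}\neq0$. This contradicts eq. (B8), so only type $(2,2)$ remains.

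Steps 3 and 4 prove case 3 of Result 1. In case 2, divide $FG$ by the invariant $|{\cal D}T_{123}|^p$. The quotient has $p=0$ and is trivial by Step 3.

**Step 5: rank one.** Divide by the invariant $|{\cal D}u_1\cdots u_n|^p$, so that $D_{ij}f=0$ for all pairs. Fix the column phases by $u_i>0$. On this slice $S=VV^T$, and $Y_{ij}[B]$ is a non-zero real multiple of $E_{ji}-E_{ij}$. So $f$ is annihilated by $D_X$ for every real antisymmetric $X$, and these directions are tangent to the slice.

They are exactly the kernel of the differential of $VV^T$, which is $V(X+X^T)V^T$ for anti-Hermitian $X$. Thus the map $V\mapsto S$ has constant rank on the slice, and $f$ is constant along its fibres locally. By the constant rank theorem, $f$ is locally a function of $S$. This proves case 1. ∎

## Appendix C: Proof of Result 2

Eqs. (15), (20) and (27) give polynomial invariants of length one for the first three rows of the table. The first two are non-zero by fact 2. For the fourth row, Sec. V B gives an invariant of length at most two, and Result 1 excludes length one.

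Now let $n\ge5$, with $A$ not of rank one. For any Hermitian $\Gamma\ne0$ with ${\rm Tr}\,\Gamma={\rm Tr}(\Gamma A)=0$,

$${\rm Tr}(\Gamma H)=\sum_{i=2}^n(V^\dagger\Gamma V)_{ii}\,\Delta\lambda_{i1}$$

is a non-trivial invariant of length at most $n-1$. It remains to show that any polynomial invariant ${\cal I}$ of length less than $n-1$ is trivial.

The length of ${\cal I}$ is the dimension of the space spanned by the functions $V\mapsto{\cal I}(V\Lambda V^\dagger)$ as $\Lambda$ varies. Permuting the columns of $V$ is equivalent to permuting the eigenvalues, so this space is a representation of the symmetric group on $n$ letters. For $n\ge5$, the only irreducible representations of dimension less than $n-1$ are the trivial and sign representations [16]. Therefore, at fixed $\lambda$, ${\cal I}$ is unchanged by even permutations of the columns of $V$.

Let $\phi(\lambda)$ be the Haar average of ${\cal I}$ over $V$, which is a polynomial. Suppose that ${\cal I}-\phi$ is not identically zero. Use the variables $t=\Delta\lambda_{12}$ and $\lambda'=(\tfrac12(\lambda_1+\lambda_2),\lambda_3,\dots,\lambda_n)$, and let $t^m$, with $m\geq0$, be the lowest power that occurs:

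$${\cal I}-\phi=t^mF(V,\lambda')+O(t^{m+1}).$$

Fix $\lambda'$ with distinct entries such that $F$ is a non-zero function of $V$. This function has zero average and is unchanged by even permutations of the columns. The coefficient of $t^{m-1}$ in $d{\cal I}/da=0$, computed with eq. (7), is

$$D_{12}F+m\,(B_{11}-B_{22})F=\sum_kc_kB_{kk}.\tag{C1}$$

Here $-c_k$ is the coefficient of $t^{m-1}$ in $\partial_k\phi$, so all $c_k$ vanish if $m=0$.

Average eq. (C1) over the even permutations that preserve the set $\{1,2\}$, with weight $-1$ for those that exchange 1 and 2. The left side is unchanged. Each $B_{kk}$ with $k\ge3$ averages to zero. The reason is that for $n\ge5$ there are two further labels $l,l'$, and the even permutation $(12)(ll')$ fixes $k$ and has weight $-1$. So the right side becomes $c\,(B_{11}-B_{22})$, with $c=(c_1-c_2)/2$.

Put $\hat F=F-c/m$, or $\hat F=F$ if $m=0$. Even permutations take $(1,2)$ to any ordered pair, so

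$$D_{ij}\hat F+m\,(B_{ii}-B_{jj})\hat F=0\qquad\text{for all }i\ne j .$$

By eq. (7), $\hat F\,{\cal D}^m$ is a factorized invariant. Case 3 of Result 1, together with analyticity, shows that $\hat F$ is constant. Then $F$ is a constant with zero average, so $F=0$, a contradiction.

Hence ${\cal I}=\phi(\lambda)$. This is factorized, and so it is trivial by Result 1. ∎
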